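\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Invariant derivations]{Automatic continuity and non-existence of invariant derivations on algebras of measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(\Omega)$ be the algebra of measurable functions on an atomless probability space and let $G$ be any group of nonsingular automorphisms. We show that $S(\Omega)$ has a non-trivial derivation commuting with $G$ if and only if $G$ has a wandering set. If there is no such set, then every $G$-invariant derivation into $S(\Omega)$ from a complete $\Delta$-normed, continuously embedded subalgebra with cut-off functions is continuous. For the dyadic translations of $(0,1)$, cut-off functions are not needed. These results contain the non-existence theorem of Ber, Huang, Kudaybergenov and Sukochev, and they give a version of Sakai's theorem on translation-invariant derivations without closedness. We also show that the approximate derivative has many proper translation-invariant extensions, which answers a question of the same four authors.
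\end{abstract}

\subjclass[2020]{46L57, 47B47, 46H40, 37A40, 26A24}
\keywords{Derivations; automatic continuity; nonsingular actions; band preserving operators; approximately differentiable functions.}

\maketitle

\section{Introduction}

Let $(\Omega,\Sigma,m)$ be an atomless probability space and let $\cA$ be a subalgebra of the algebra $S(\Omega)$ of classes of complex measurable functions. By a \emph{derivation} on $\cA$ we mean a linear map $\delta:\cA\to S(\Omega)$ such that $\delta(xy)=\delta(x)y+x\delta(y)$ for $x,y\in\cA$. Ber, Chilin and Sukochev \cite{BCS} and Kusraev \cite{Kus} discovered that there are non-trivial derivations defined on all of $S(\Omega)$. Such derivations are discontinuous. They are also \emph{band preserving}, that is, they commute with multiplication by characteristic functions, which links them to the Wickstead problem \cite{GKK}. In contrast, all derivations on the algebra of operators affiliated with a type $II_1$ von Neumann algebra are inner \cite{BKS}.

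The derivations of \cite{BCS,Kus} are produced by the axiom of choice, and one may ask
\begin{quote}
\emph{how much symmetry can a discontinuous derivation have?}
\end{quote}
The closest earlier result is due to Ber, Huang, Kudaybergenov and Sukochev \cite[Theorem 1.1]{BHKS}. It states that a derivation commuting with the dyadic translations of $(0,1)$ is zero, provided that its domain is a complete symmetric $\Delta$-normed $*$-subalgebra of $S(0,1)$ in which simple functions are dense. Its proof depends on the chain of finite subgroups of the dyadic group, on the invariance of the measure, and on the characteristic functions in the domain.

We dispense with all three, and determine exactly the groups for which the conclusion holds. Let $G$ be a group of automorphisms of the measure algebra of $\Omega$. It need not be countable or preserve $m$. We call $G$ \emph{recurrent} if for every non-null set $W$ there are a non-null $C\subset W$ and $\alpha\in G$ with $\alpha(C)\subset W\setminus C$. Every ergodic group is recurrent, and so is the group generated by one aperiodic measure preserving transformation of $(0,1)$. An operator is \emph{$G$-invariant} if its domain is invariant under $G$ and it commutes with each element of $G$.

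An \emph{$F$-subalgebra} of $S(\Omega)$ is a subalgebra with a complete $\Delta$-norm for which convergence implies convergence in measure. Having \emph{cut-off functions} (Definition~\ref{cut}) is a weak separation property. It holds if the algebra contains the simple functions, or all smooth functions on the circle.

\begin{theorem}\label{A}
The following conditions on $G$ are equivalent.
\begin{enumerate}
\item[(i)] $G$ is recurrent.
\item[(ii)] Every $G$-invariant derivation on an $F$-subalgebra with cut-off functions is continuous.
\item[(iii)] Every $G$-invariant band preserving linear operator $L_\infty(\Omega)\to S(\Omega)$ is multiplication by a $G$-invariant function.
\item[(iv)] Every $G$-invariant derivation on a subalgebra containing $L_\infty(\Omega)$ is trivial.
\item[(v)] Every $G$-invariant derivation on $S(\Omega)$ is trivial.
\end{enumerate}
\end{theorem}

A non-zero symmetric space on $(0,1)$ contains $L_\infty(0,1)$. So \cite[Theorem 1.1]{BHKS} is a special case of (i)$\Rightarrow$(iv), and one irrational rotation may replace the dyadic group.

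For the dyadic group itself we can go further. We identify $(0,1)$ with the circle $\T=\mathbb R/\mathbb Z$, which acts by the translations $(\tau_rx)(t)=x(t-r)$.

\begin{theorem}\label{B}
Let $G$ be an infinite subgroup of $\T$ and let $\cA$ be a $G$-invariant $F$-subalgebra of $S(0,1)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ contains infinitely many rational points;
\item[(b)] $\cA$ contains non-zero functions supported in arbitrarily short intervals.
\end{enumerate}
Then every $G$-invariant derivation $\delta:\cA\to S(0,1)$ is continuous.
\end{theorem}

Sakai \cite[Proposition 1.17]{Sakai} showed that the closed derivations in $C(\T)$ which commute with all translations are multiples of $\frac{d}{dt}$. Theorem~\ref{B} yields a classification which needs neither closedness nor the full translation group, and which allows measurable values (Corollary~\ref{sakai}). For instance, a derivation $\cA\to S(0,1)$ commuting with one irrational rotation is zero if $\cA=C(\T)$, and is a multiple of $\frac d{dt}$ if $\cA=C^k(\T)$, $1\le k\le\infty$.

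The paper \cite{BHKS} ends by asking whether the algebra $AD(0,1)$ of almost everywhere approximately differentiable functions is maximal among the domains of translation-invariant derivations extending $\frac d{dt}$. It is not. Let $\partial_{AD}$ denote the approximate derivative.

\begin{theorem}\label{C}
Let $\omega$ be a concave modulus of continuity with $\omega(h)/h\to\infty$ as $h\downarrow0$.
\begin{enumerate}
\item[(i)] There is $f\in\Lip_\omega(\T)$ whose translates $\tau_rf$, $r\in\T$, are algebraically independent over $AD(0,1)$. For every $y\in S(0,1)$, the algebra generated by $AD(0,1)$ and these translates carries a $\T$-invariant derivation $\delta$ which extends $\partial_{AD}$ and has $\delta(f)=y$.
\item[(ii)] No derivation on $\Lip_\omega(\T)$ which agrees with $\frac d{dt}$ on $C^1(\T)$ commutes with an infinite group of translations.
\end{enumerate}
\end{theorem}

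Non-maximality alone can also be deduced from the known fact that differentiability in measure is strictly weaker than approximate differentiability (see \cite{AM}). We do not use that fact.

Some of our tools have classical prototypes. Lemma~\ref{hump} is a variant of the stability lemma of automatic continuity theory (cf.\ \cite{JS,AN}), and sums of increasingly periodic functions are already the main device of \cite{BHKS}. Lemma~\ref{pairs} is a form of the recurrence of the Radon--Nikodym cocycle (cf.\ \cite{Sch}). Building towers by repeated pairing goes back to Dye \cite{Dye}. We prove the versions that we need. The central step is Lemma~\ref{refine}, which builds the towers inside a given algebra, with an estimate that does not deteriorate under iteration.

\section{Preliminaries}

\subsection{Algebras of measurable functions}

We write $S=S(\Omega)$ and treat sets modulo null sets. The measure topology on $S$ is given by the complete $F$-norm
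$$\|x\|_S=\int\phi(x)\,dm,\qquad \phi(z)=\min\{1,|z|\}.$$
The support of $x\in S$ is $s(x)=\{x\ne0\}$. For a linear subspace $L\subset S$, let $s(L)$ be the supremum of the supports of its elements. Since $s(x+\lambda y)=s(x)\cup s(y)$ for all but countably many $\lambda\in\mathbb C$, we have
\begin{equation}\label{supp}
\inf_{x\in L}m\big(s(L)\setminus s(x)\big)=0 .
\end{equation}
In particular, a closed ideal $L$ of $S$ equals $\chi_{s(L)}S$.

If $\delta$ is a derivation and $e=e^2$ is in its domain, then $(1-2e)\delta(e)=0$. Hence $\delta(e)=0$ and $\delta(ex)=e\delta(x)$.

\begin{defn}\label{cut}
A subalgebra $\cB\subset S$ \emph{has cut-off functions} if for all $C\in\Sigma$ and $\varepsilon>0$ there are $a,b\in\cB$ with
$$ab=0,\qquad m(C\setminus s(a))<\varepsilon,\qquad m\big((\Omega\setminus C)\setminus s(b)\big)<\varepsilon .$$
\end{defn}

Given disjoint sets $C_1,\dots,C_d$, choose such $a_j,b_j$ for each $C_j$ and put $c_j=a_j\prod_{k\ne j}b_k\in\cB$. Then
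\begin{equation}\label{many}
c_jc_k=0\quad(j\neq k),\qquad m(C_j\setminus s(c_j))<d\varepsilon .
\end{equation}
We do not require subalgebras to be self-adjoint. The next observation compensates for this.

\begin{lemma}\label{runge}
Let $\cB$ be a subalgebra of $S$ which is closed in measure. Then $\psi(a)\in\cB$ for every $a\in\cB$ and every Borel function $\psi:\mathbb C\to\mathbb C$ with $\psi(0)=0$. Consequently, a subalgebra with cut-off functions is dense in $S$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the distribution of $a$ plus a unit mass at $0$. Using a fine grid with $\lambda$-null lines, we find a finite union of disjoint closed squares which carries nearly all the mass of $\lambda$, and on which a given continuous function is uniformly close to a locally constant one. By Runge's theorem it is uniformly close there to a polynomial in $z$. Hence polynomials are dense in $S(\mathbb C,\lambda)$. If $p_n\to\psi$ in $\lambda$-measure, then $p_n(0)\to0$, so the elements $p_n(a)-p_n(0)$ of $\cB$ tend to $\psi(a)$.

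In Definition~\ref{cut} we have $m(C\triangle s(a))<2\varepsilon$. The closure of the algebra contains $\chi_{s(a)}$, hence every $\chi_C$, and hence equals $S$.
\end{proof}

\subsection{$\Delta$-normed spaces and separating spaces}

Every $\Delta$-norm is equivalent to an $F$-norm \cite[Chapter 1]{KPR}, so we always assume the triangle inequality. An \emph{$F$-subspace} is a linear subspace $E\subset S$ with a complete $F$-norm $\|\cdot\|_E$ for which the inclusion into $S$ is continuous. By the closed graph theorem, a continuous linear operator on $S$ which preserves $E$ is continuous on $E$.

The \emph{separating space} of a linear map $T:E\to S$ is
$$\fS(T)=\{y\in S:\ Tx_k\to y\text{ in }S\text{ for some sequence }x_k\to0\text{ in }E\}.$$
It is a closed subspace of $S$. By the closed graph theorem, it is zero exactly when $T$ is continuous.

\begin{lemma}\label{hump}
Let $T:E\to S$ be linear and let $E_0\supset E_1\supset\cdots$ be closed subspaces of the $F$-subspace $E$. Put $d_n(y)=\inf_{x\in E_n}\|y-Tx\|_S$. If $w_n\in\fS(T|_{E_{n-1}})$ for all $n\ge1$, then $\inf_nd_n(w_n)=0$.
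\end{lemma}

\begin{proof}
The function $d_n$ is even, subadditive and dominated by $\|\cdot\|_S$, so it is continuous. Suppose that $d_n(w_n)>2c>0$ for all $n$. Since $nw_n\in\fS(T|_{E_{n-1}})$, there is $x_n\in E_{n-1}$ with $\|x_n\|_E\le2^{-n}$ and $d_n(n^{-1}Tx_n)>2c$. By subadditivity, we can successively choose $h_n\in\{0,x_n\}$ so that
$$d_n\big(n^{-1}T(h_1+\dots+h_n)\big)\ge c .$$
The series $h=\sum_kh_k$ converges in $E$, and $\sum_{k>n}h_k\in E_n$. Therefore $\|n^{-1}Th\|_S\ge d_n(n^{-1}Th)\ge c$ for all $n$. This is impossible, because $n^{-1}Th\to0$ in measure.
\end{proof}

\subsection{Recurrent groups}

An automorphism $\alpha$ of the Boolean algebra of measurable sets modulo null sets induces an automorphism of $S$ with $\alpha(\chi_C)=\chi_{\alpha(C)}$. It is continuous in measure and commutes with the Borel functional calculus. If $\nu\ll m$ is a finite measure, then so is $\nu\circ\alpha$, and $\int\alpha(u)\,d\nu=\int u\,d(\nu\circ\alpha)$ for $u\ge0$.

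We call a non-null set $W$ \emph{wandering} for $G$ if there are no non-null $C\subset W$ and $\alpha\in G$ with $\alpha(C)\subset W\setminus C$. Thus $G$ is recurrent if and only if it has no wandering set.

If $G$ is ergodic, split $W$ into non-null parts $W_1,W_2$. Some $C=W_1\cap\alpha^{-1}(W_2)$ is non-null, so $G$ is recurrent. Next, let $\sigma$ be an invertible conservative aperiodic transformation of $(0,1)$. Then $W\cap\sigma^{-n}(W)$ is non-null for some $n\ge1$. As $\sigma^n$ moves almost every point, this set has a non-null subset disjoint from its image under $\sigma^n$. So $\sigma$ generates a recurrent group.

An infinite subgroup $G$ of $\T$ is dense, and $r\mapsto\tau_rx$ is continuous in measure. Hence $G$ is ergodic, and closed $G$-invariant subspaces of $S(0,1)$ are $\T$-invariant. For a finite subgroup of $\T$, every short interval is wandering.

\subsection{Functions on the circle}

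Put $e_n(t)=e^{2\pi int}$. For $\omega$ as in Theorem~\ref{C}, let $\Lip_\omega(\T)$ be the Banach algebra of continuous functions with
$$\|x\|_\omega=\|x\|_\infty+\sup_{t,\ h>0}\frac{|x(t+h)-x(t)|}{\omega(h)}<\infty .$$
By concavity, $\|e_N\|_\omega\le1+2\pi/\omega(1/N)$. Hence
\begin{equation}\label{eN}
\|e_N/N\|_\omega\to0\qquad(N\to\infty).
\end{equation}

A measurable function $a$ is \emph{approximately differentiable} at $t$ if $(a(t+h)-a(t))/h$ has a finite limit as $h\to0$ within a set of density one at $0$. The classes of functions with this property almost everywhere form the algebra $AD(0,1)$, and the limit defines the $\T$-invariant derivation $\partial_{AD}$ (see \cite[Section 2.3]{BHKS}).

We say that $x\in S(0,1)$ is \emph{differentiable in measure} if $(\tau_{-h}x-x)/h$ has a limit $\partial x$ in $S(0,1)$ as $h\to0$. Since $S(0,1)$ is a topological algebra, these functions form an algebra, and $\partial$ is a $\T$-invariant derivation on it.

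\section{Invariance and continuity of derivations}

\subsection{The proof of Theorem \ref{A}}

Derivations and band preserving operators are both covered by the following statement.

\begin{theorem}\label{main}
Let $G$ be recurrent, let $\cB\subset S$ be a $G$-invariant subalgebra with cut-off functions, and let $E$ be an $F$-subspace with $\cB E\subset E$. Let $T:E\to S$ be a $G$-invariant linear operator. Suppose that for each $a\in\cB$ there is $g_a\in S$ such that
\begin{equation}\label{comm}
T(ax)=aT(x)+g_ax,\qquad x\in E .
\end{equation}
Then $T$ is continuous.
\end{theorem}

We fix $G$ and $\cB$ as in this theorem and construct subspaces to which Lemma~\ref{hump} applies. Elements of $G$ may distort the measure arbitrarily, so we first find pieces on which the distortion is bounded.

Let $\nu\ll m$ be a finite measure, let $m(C)>0$ and let $\beta\in G$. We call the pair $(C,\beta)$ \emph{$\nu$-balanced} if $C\cap\beta(C)=\emptyset$ and
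$$\tfrac13\nu(D)\le\nu(\beta(D))\le3\nu(D)\quad\text{for all measurable }D\subset C.$$
This property passes to non-null subsets of $C$.

\begin{lemma}\label{pairs}
Every non-null set is a countable disjoint union of sets $C_j\cup\beta_j(C_j)$, where the pairs $(C_j,\beta_j)$ are $\nu$-balanced.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to find, for each non-null $W$, one balanced pair with $C\cup\beta(C)\subset W$. If $d\nu/dm$ vanishes on a non-null subset of $W$, apply recurrence to that subset. Otherwise we may change $\nu$ off $W$ and assume that it is equivalent to $m$. Put $\rho_\alpha=d(\nu\circ\alpha^{-1})/d\nu$, and suppose that $W$ contains no balanced pair.

We claim that every non-null $V\subset W$ contains a non-null $D$ such that, for some $\alpha\in G$,
\begin{equation}\label{heavy}
\alpha(D)\subset W\quad\text{and}\quad\rho_\alpha<\tfrac13\ \text{ on }\alpha(D).
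\end{equation}
Indeed, recurrence gives disjoint non-null sets $C,\beta(C)\subset V$. Almost everywhere on $C$, the density $d(\nu\circ\beta)/d\nu$ lies outside $[\frac13,3]$. Shrinking $C$, we may assume that it is greater than $3$ throughout $C$, or less than $\frac13$ throughout $C$. Take $(D,\alpha)=(C,\beta)$ in the first case and $(D,\alpha)=(\beta(C),\beta^{-1})$ in the second.

By exhaustion, $W$ has a countable partition into sets $D_j$ which satisfy \eqref{heavy} with elements $\alpha_j\in G$. For $j\ne k$, the set
$$V_{jk}=\alpha_j(D_j)\cap\alpha_k(D_k)\cap\{\tfrac13\le\rho_{\alpha_k}/\rho_{\alpha_j}\le3\}$$
is null, since otherwise $(\alpha_j^{-1}(V_{jk}),\alpha_k^{-1}\alpha_j)$ would be a balanced pair in $W$. So, at almost every point, each interval $[3^{-l-1},3^{-l})$, $l\ge1$, contains the value of $\rho_{\alpha_j}\chi_{\alpha_j(D_j)}$ for at most one $j$. It follows that
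$$\nu(W)=\sum_j\nu(D_j)=\int_W\sum_j\rho_{\alpha_j}\chi_{\alpha_j(D_j)}\,d\nu\le\nu(W)\sum_{l\ge1}3^{-l}=\frac{\nu(W)}2,$$
a contradiction.
\end{proof}

Our substitute for a finite subgroup is a \emph{castle}. This is a finite family $\cK=(a_i,F_i)_{i\in I}$, where $0\ne a_i\in\cB$ and $F_i$ is a finite subset of $G$ containing the identity, such that the sets
$$\alpha(B_i),\qquad i\in I,\ \alpha\in F_i,\qquad\text{where }B_i=s(a_i),$$
are pairwise disjoint. Let $|\cK|$ be their union, and put
$$J_\cK(u)=\sum_{i\in I}\sum_{\alpha\in F_i}\alpha(\chi_{B_i}u),\qquad S_\cK=J_\cK(S).$$
Since $J_\cK(u)=u$ on each $B_i$, the operator $J_\cK$ is a continuous projection on $S$, and $S_\cK$ is closed. By disjointness, $\phi(J_\cK(u))=J_\cK(\phi(u))$.

\begin{lemma}\label{refine}
Let $\nu\ll m$ be a finite measure and let $\cK$ be a castle with $\nu(|\cK|)>\theta>0$. Then there are a castle $\cK'$ and $w\in S_\cK$ such that $S_{\cK'}\subset S_\cK$, $\nu(|\cK'|)>\theta$ and
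\begin{equation}\label{far}
\int_{|\cK'|}\phi(w-y)\,d\nu\ge\frac\theta4\qquad\text{for all }y\in S_{\cK'}.
\end{equation}
\end{lemma}

\begin{proof}
Define a finite measure $\hat\nu\ll m$ by $\hat\nu(C)=\int J_\cK(\chi_C)\,d\nu$. Then $\int u\,d\hat\nu=\int J_\cK(u)\,d\nu$ for $u\ge0$, and $\hat\nu(\bigcup_iB_i)=\nu(|\cK|)>\theta$.

Apply Lemma~\ref{pairs} to $\hat\nu$ and $\bigcup_iB_i$, subdivide the pairs, and keep finitely many of them. We obtain $\hat\nu$-balanced pairs $(C_j,\beta_j)$ and indices $p(j),q(j)\in I$ such that all the sets
$$C_j\subset B_{p(j)},\qquad\beta_j(C_j)\subset B_{q(j)}$$
are pairwise disjoint and $\sum_j\lambda_j(C_j)>\theta$, where $\lambda_j=\hat\nu+\hat\nu\circ\beta_j$. Because the pairs are balanced,
\begin{equation}\label{quarter}
\hat\nu\ge\tfrac14\lambda_j\quad\text{and}\quad\hat\nu\circ\beta_j\ge\tfrac14\lambda_j\qquad\text{on subsets of }C_j .
\end{equation}

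By \eqref{many}, there are $c_j,c_j'\in\cB$, all with pairwise disjoint supports, for which $m(C_j\setminus s(c_j))$ and $m(\beta_j(C_j)\setminus s(c_j'))$ are as small as we wish. Put
$$b_j=a_{p(j)}c_j\,\beta_j^{-1}\big(a_{q(j)}c_j'\big)\in\cB,\qquad U_j=s(b_j).$$
The set $C_j\setminus U_j$ lies in the union of $C_j\setminus s(c_j)$ and $\beta_j^{-1}(\beta_j(C_j)\setminus s(c_j'))$. By absolute continuity, we can therefore arrange that
\begin{equation}\label{mass}
\sum_j\lambda_j(U_j\cap C_j)>\theta .
\end{equation}
Discard the indices with $b_j=0$. All the sets $U_j\subset B_{p(j)}$ and $\beta_j(U_j)\subset B_{q(j)}$ are pairwise disjoint. Hence so are all the sets $\alpha(U_j)$, $\alpha\in F_{p(j)}$, and $\alpha\beta_j(U_j)$, $\alpha\in F_{q(j)}$. Thus
$$\cK'=\big(b_j,\ F_{p(j)}\cup F_{q(j)}\beta_j\big)_j$$
is a castle, and
$$J_{\cK'}(u)=J_\cK\Big(\sum_j\big(\chi_{U_j}u+\beta_j(\chi_{U_j}u)\big)\Big).$$
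This formula gives $S_{\cK'}\subset S_\cK$. With $u=1$ it gives $\nu(|\cK'|)=\sum_j\lambda_j(U_j)>\theta$.

Let $w=J_\cK(\sum_j\chi_{U_j})$. For $y=J_{\cK'}(u)$, the function
$$w-y=J_\cK\Big(\sum_j\big(\chi_{U_j}(1-u)-\beta_j(\chi_{U_j}u)\big)\Big)$$
is supported in $|\cK'|$, and
$$\int\phi(w-y)\,d\nu=\sum_j\Big(\int_{U_j}\phi(1-u)\,d\hat\nu+\int_{U_j}\phi(u)\,d(\hat\nu\circ\beta_j)\Big).$$
Since $\phi(1-u)+\phi(u)\ge1$, inequality \eqref{far} follows from \eqref{quarter} and \eqref{mass}.
\end{proof}

We now relate castles to the operator $T$.

\begin{lemma}\label{sep}
Under the assumptions of Theorem~\ref{main}, $\fS(T)=\chi_ZS$ for some $G$-invariant set $Z$. Moreover, for every castle $\cK$,
\begin{enumerate}
\item[(i)] $\chi_ZS_\cK\subset\fS(T|_{E\cap S_\cK})$;
\item[(ii)] $\chi_{|\cK|}Tx\in S_\cK$ for all $x\in E\cap S_\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_k\to0$ in $E$ and $Tx_k\to y$. For $\alpha\in G$ and $a\in\cB$, the sequences $\alpha(x_k)$ and $ax_k$ tend to $0$ in $E$. By invariance and \eqref{comm},
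\begin{equation}\label{limits}
T(\alpha(x_k))\to\alpha(y),\qquad T(ax_k)\to ay .
\end{equation}
So $\fS(T)$ is a closed $G$-invariant $\cB$-module. By Lemma~\ref{runge} it is an ideal of $S$, and the first assertion follows.

(i) Since $Z$ is invariant,
$$\chi_ZJ_\cK(u)=\sum_i\sum_{\alpha\in F_i}\alpha(a_iy_i),$$
where $y_i$ equals $u/a_i$ on $Z\cap B_i$ and $0$ elsewhere. As $y_i\in\fS(T)$, there are $x_{i,k}\to0$ in $E$ with $Tx_{i,k}\to y_i$. The elements
$$\sum_i\sum_{\alpha\in F_i}\alpha(a_ix_{i,k})=J_\cK\Big(\sum_ia_ix_{i,k}\Big)$$
belong to $E\cap S_\cK$ and tend to $0$ in $E$. By \eqref{limits}, their images under $T$ tend to $\chi_ZJ_\cK(u)$.

(ii) Let $\alpha\in F_i$ and $v=\alpha^{-1}(x)-x$. Since $x=J_\cK(x)$, we have $a_iv=0$. By \eqref{comm}, $0=a_iT(a_iv)=a_i^2Tv$. Hence $\alpha^{-1}(Tx)=Tx$ on $B_i$, that is, $\chi_{\alpha(B_i)}Tx=\alpha(\chi_{B_i}Tx)$. Summing over $i$ and $\alpha$ gives $\chi_{|\cK|}Tx=J_\cK(Tx)$.
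\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the set $Z$ of Lemma~\ref{sep} is non-null. Put $\nu(C)=m(C\cap Z)$ and $\theta=m(Z)/2$. Choose $a\in\cB$ with $\nu(s(a))>\theta$, and let $\cK_0$ be the castle $(a,\{\mathrm{id}\})$. Repeated use of Lemma~\ref{refine} gives castles $\cK_n$ with $S_{\cK_n}\subset S_{\cK_{n-1}}$ and functions $w_n\in S_{\cK_{n-1}}$ such that \eqref{far} holds for $w_n$ and $\cK_n$.

The spaces $E_n=E\cap S_{\cK_n}$ are closed in $E$ and decrease. By Lemma~\ref{sep}(i), $\chi_Zw_n\in\fS(T|_{E_{n-1}})$. By Lemma~\ref{sep}(ii), for all $x\in E_n$,
$$\|\chi_Zw_n-Tx\|_S\ge\int_{|\cK_n|}\phi\big(w_n-\chi_{|\cK_n|}Tx\big)\,d\nu\ge\frac\theta4 .$$
This contradicts Lemma~\ref{hump}. Hence $\fS(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i)$\Rightarrow$(ii). Apply Theorem~\ref{main} with $\cB=E$ equal to the domain of the derivation $\delta$, and $g_a=\delta(a)$.

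(ii)$\Rightarrow$(v). A continuous derivation on $S$ is zero, because it vanishes on simple functions.

(i)$\Rightarrow$(iii). Apply Theorem~\ref{main} with $E=L_\infty(\Omega)$, with $\cB$ the algebra of simple functions, and with $g_a=0$. The identity $Tx=T(1)x$ holds on $\cB$, and hence on $E$ by continuity. The function $T(1)$ is clearly invariant.

(iii)$\Rightarrow$(iv). The restriction of $\delta$ to $L_\infty(\Omega)$ is band preserving and kills $1$, so it is zero. For $x$ in the domain and $C=\{|x|\le n\}$, we get $\chi_C\delta(x)=\delta(\chi_Cx)=0$. Hence $\delta(x)=0$.

(iv)$\Rightarrow$(v) is obvious.

(v)$\Rightarrow$(i). Let $W$ be wandering, let $\alpha\in G$, and let $C$ and $\alpha(C)$ both lie in $W$. The set $D=C\setminus\alpha(C)$ satisfies $\alpha(D)\subset W\setminus D$, so it is null and $C\subset\alpha(C)$. The same argument for $\alpha^{-1}$ and $\alpha(C)$ gives $C=\alpha(C)$. Consequently, $\alpha$ fixes every function supported in $V=W\cap\alpha(W)$.

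By \cite{BCS}, the algebra of measurable functions on an atomless finite measure space of positive mass has a non-zero derivation. So there is a non-zero derivation $\delta_0:S\to\chi_WS$. Put $\delta_\alpha=\alpha\delta_0\alpha^{-1}$. Then
$$\chi_V\delta_\alpha(x)=\alpha\delta_0\alpha^{-1}(\chi_Vx)=\alpha\big(\chi_V\delta_0(x)\big)=\chi_V\delta_0(x).$$
Conjugating, we see that $\delta_\alpha(x)=\delta_\beta(x)$ on $\alpha(W)\cap\beta(W)$ for all $\alpha,\beta\in G$. The supremum $Y$ of the sets $\alpha(W)$ is the union of countably many of them. Hence there is a unique $\delta(x)\in S$ which vanishes off $Y$ and equals $\delta_\alpha(x)$ on $\alpha(W)$ for every $\alpha$. The map $\delta$ is a non-zero derivation. For $\beta\in G$, the map $\beta\delta\beta^{-1}$ has the same defining property, so $\delta$ is $G$-invariant.
\end{proof}

\begin{rem}
Some hypothesis on the algebra is needed in Theorem~\ref{A}(ii). The translations of the second coordinate form a recurrent group on $\T\times\T$. Every derivation of $S(0,1)$, acting on the functions of the first coordinate, commutes with this group.
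\end{rem}

\subsection{The proof of Theorem \ref{B}}

Case (b) reduces to Theorem~\ref{A}. In case (a) the algebra may have no zero divisors, and we use finite subgroups in place of castles.

\begin{proof}[Proof of Theorem \ref{B}]
Assume (b). For an open set $O\subset\T$, put $\cA_O=\{a\in\cA:s(a)\subset O\}$. We claim that $s(\cA_O)=O$. Otherwise $O\setminus s(\cA_O)$ contains a non-null compact set $R$. Take $0\ne a\in\cA$ supported in an interval shorter than the distance from $R$ to $\T\setminus O$. By ergodicity, $s(\tau_ra)\cap R$ is non-null for some $r\in G$. But then $\tau_ra\in\cA_O$, a contradiction.

A measurable set and its complement can be approximated in measure by two disjoint open sets. So the claim and \eqref{supp} show that $\cA$ has cut-off functions, and Theorem~\ref{A} applies.

Assume (a). We may replace $G$ by the union of a strictly increasing sequence of finite subgroups $H_0\subset H_1\subset\cdots$. As in \eqref{limits}, $\fS=\fS(\delta)$ is a closed $G$-invariant $\cA$-module. Let $E_n$ and $\fS_n$ consist of the elements of $\cA$ and $\fS$, respectively, which are fixed by $H_n$. Averaging over $H_n$ shows that $\fS_n\subset\fS(\delta|_{E_n})$.

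\emph{Step 1: some $\fS_N$ contains only constants.} Suppose not. A non-constant function is not fixed by all of $G$. So, after passing to a subsequence of $(H_n)$, there are $r_n\in H_n$ such that $L_n=(1-\tau_{r_n})\fS_{n-1}\neq0$. The space $L_n$ is $G$-invariant, hence $s(L_n)=\T$. By \eqref{supp} and scaling, there is $w_n\in\fS_{n-1}$ with $\|w_n-\tau_{r_n}w_n\|_S>\frac12$. For $x\in E_n$, the function $\delta(x)$ is fixed by the isometry $\tau_{r_n}$, so $\|w_n-\delta(x)\|_S>\frac14$. This contradicts Lemma~\ref{hump}.

\emph{Step 2: $\fS=0$.} We may assume that $\cA$ contains a non-constant function. Let $\cB$ be the closure of $\cA+\mathbb C1$ in measure. It is a $\T$-invariant algebra, and $\cB\fS\subset\fS$. By Lemma~\ref{runge}, $\cB$ is self-adjoint and $\cB\cap L_2$ is dense in $\cB$. Being a closed translation-invariant subspace of $L_2$, the space $\cB\cap L_2$ is the closed span of the characters it contains. These characters form a group $\{e_{kl}:l\in\mathbb Z\}$ with $k\ge1$. Thus the subgroup $K=\{r\in H_N:e_k(r)=1\}$ fixes every element of $\cA$, and so every element of $\delta(\cA)$ and of $\fS$.

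If $\fS\ne0$, there are $0\ne y\in\fS$ and a character $\xi$ of $H_N$ with $\tau_ry=\xi(r)y$ for $r\in H_N$. Since $\xi$ is trivial on $K$, it is a power of $e_k|_{H_N}$. So $\xi=e_{kl}|_{H_N}$ for infinitely many $l$. For each such $l$, the function $e_{kl}y$ belongs to $\fS_N$ and is therefore a non-zero constant. This cannot hold for two different values of $l$.
\end{proof}

Call an $F$-subalgebra $\cA\subset S(0,1)$ \emph{homogeneous} if it is locally convex and $\T$-invariant, and $r\mapsto\tau_rx$ is continuous in $\cA$ for each $x\in\cA$. The domain of a closed translation-invariant derivation in $C(\T)$, with the graph norm, is an example. Thus the setting of Sakai's theorem is included in the next result.

\begin{corollary}\label{sakai}
Let $G$ and $\cA$ be as in Theorem~\ref{B}, and let $\cA$ be homogeneous. If every element of $\cA$ is differentiable in measure, then the $G$-invariant derivations $\cA\to S(0,1)$ are exactly the scalar multiples of $\partial$. Otherwise, every such derivation is trivial.
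\end{corollary}

\begin{proof}
Let $\delta$ be a $G$-invariant derivation on $\cA$. It is continuous by Theorem~\ref{B}. For $x\in\cA$, the integral $x_n=\int_\T e_n(r)\tau_rx\,dr$ exists in $\cA$. It satisfies $\tau_rx_n=e_n(-r)x_n$, so it is a multiple of $e_n$. The Fej\'er means of $x$ converge to $x$, so the characters in $\cA$ span a dense subspace.

If $e_n\in\cA$, then $\delta(e_n)/e_n$ is $G$-invariant, hence a constant $c_n$. By the Leibniz rule, $n\mapsto c_n$ is additive on the semigroup $\{n:e_n\in\cA\}$. It extends additively to the subgroup of $\mathbb Z$ generated by this semigroup, so $c_n=2\pi icn$ for some $c\in\mathbb C$.

The operators $\tau_r$ are equicontinuous on $\cA$ by the Banach--Steinhaus theorem. So $M_hx=h^{-1}\int_0^h\tau_{-r}x\,dr$ defines a continuous operator on $\cA$, and $M_hx\to x$ as $h\to0$. The identity
$$\delta(M_hx)=c\,\frac{\tau_{-h}x-x}{h}$$
holds for the characters in $\cA$, and hence for all $x\in\cA$. Let $h\to0$. If $c=0$, then $\delta=0$. If $c\ne0$, then every $x\in\cA$ is differentiable in measure and $\delta=c\,\partial$.
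\end{proof}

For every infinite $G$, the first alternative applies to $C^k(\T)$, $1\le k\le\infty$, and to $W^{1,p}(\T)$, $1\le p<\infty$. On the other hand, if $e_n/n\to0$ in $\cA$, then continuity forces $c=0$. This covers $C(\T)$ and the Wiener algebra and, in case (a), the disc algebra.

Homogeneity cannot be omitted from Corollary~\ref{sakai}. The following example uses a map of the kind studied by Rudin \cite{Rudin}.

\begin{exam}
Let $I$ be the closed ideal of $L_\infty(\T)$ generated by the characteristic functions of closed nowhere dense sets. Then $C(\T)$ embeds isometrically in $L_\infty(\T)/I$. Since $L_\infty(\T)$ is an injective $C^*$-algebra, there is a unital completely positive map $\Phi$ on $L_\infty(\T)$ which vanishes on $I$ and fixes $C(\T)$ pointwise. Such maps form a convex set which is compact for pointwise weak$^*$ convergence and invariant under $\Phi\mapsto\tau_r\Phi\tau_{-r}$. By the Markov--Kakutani theorem, we may take $\Phi$ to commute with $\T$.

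The multiplicative domain of $\Phi$ contains $C(\T)$. Hence $\delta(x)=\Phi(x')$ is a $\T$-invariant derivation on the Banach algebra of Lipschitz functions, and it equals $\frac d{dt}$ on $C^1(\T)$. However, if $F$ is closed, nowhere dense and non-null, and $x'=\chi_F-m(F)$, then $\delta(x)=-m(F)\ne x'$.
\end{exam}

\subsection{The proof of Theorem \ref{C}}

We construct a function whose oscillation at each of a sequence of scales is concentrated on a single short interval.

Choose Lipschitz functions $\varphi_n:\T\to[0,1]$ whose supports have diameters tending to $0$, such that each $t\in\T$ satisfies $\varphi_n(t)=1$ for infinitely many $n$. For example, enumerate the dyadic intervals and let $\varphi_n$ equal $1$ on the $n$-th one and vanish off its double.

Put $N_0=1$ and define functions $f_n$ recursively. Let $\ell_n$ be the Lipschitz constant of $f_1+\dots+f_{n-1}$, and set
$$f_n=\varepsilon_n\varphi_ne_{N_n},\qquad\varepsilon_n=\frac{n(1+\ell_n)}{N_n}.$$
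Here the integer $N_n>N_{n-1}$ is so large that the Lipschitz constant of $\varphi_n$ is at most $N_n/n$, and
$$\varepsilon_n\le2^{-n}/N_{n-1},\qquad\|f_n\|_\omega\le2^{-n}.$$
The last condition can be met by \eqref{eN}. Then $f=\sum_nf_n$ belongs to $\Lip_\omega(\T)$.

Let $I_n=[\frac1{4N_n},\frac1{2N_n}]$. For $h\in I_n$ we have $h\le\varepsilon_n/n$ and $|e_{N_n}(h)-1|\ge\sqrt2$. Moreover, for all $t\in\T$,
\begin{equation}\label{incr}
\big|f(t+h)-f(t)-\varepsilon_n\varphi_n(t)e_{N_n}(t)\big(e_{N_n}(h)-1\big)\big|\le\frac{3\varepsilon_n}n .
\end{equation}
Indeed, the left side is at most $\ell_nh+\varepsilon_n|\varphi_n(t+h)-\varphi_n(t)|+2\sum_{k>n}\varepsilon_k$, and each of these three terms is at most $\varepsilon_n/n$.

\begin{lemma}\label{indep}
Let $r_1,\dots,r_d\in\T$ be distinct and let $P$ be a polynomial in $d$ variables with coefficients in $AD(0,1)$. If $P(\tau_{r_1}f,\dots,\tau_{r_d}f)=0$, then all coefficients of $P$ are zero.
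\end{lemma}

\begin{proof}
Let $P$ be a counterexample of least total degree. Its degree is positive, so one of its formal partial derivatives $\partial_jP$ is non-zero. We show that $\partial_jP$ is also a counterexample, which contradicts minimality.

Fix representatives of the coefficients, and let $P_t$ be the complex polynomial obtained by evaluating them at $t$. Put $F(t)=(f(t-r_1),\dots,f(t-r_d))$. For almost every $t$, we have $P_t(F(t))=0$ and all coefficients are approximately differentiable at $t$. Fix such a $t$. For a suitable $M$, the set of $h>0$ such that
$$P_{t+h}(F(t+h))=0\quad\text{and}\quad|a(t+h)-a(t)|\le Mh\ \text{ for every coefficient }a$$
has right density one at $0$. So it contains a point $h_n\in I_n$ for all large $n$.

Let $n\to\infty$ through the indices with $\varphi_n(t-r_j)=1$. Eventually $\varphi_n(t-r_k)=0$ for all $k\ne j$. By \eqref{incr}, the increments $\Delta_{k,n}=f(t+h_n-r_k)-f(t-r_k)$ eventually satisfy
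$$\varepsilon_n\le|\Delta_{j,n}|\le3\varepsilon_n,\qquad|\Delta_{k,n}|\le3\varepsilon_n/n\quad(k\ne j).$$
Since $h_n\le\varepsilon_n/n$ and $\varepsilon_n\to0$, Taylor's formula for $P_t$ gives
$$0=P_{t+h_n}(F(t+h_n))-P_t(F(t))=(\partial_jP_t)(F(t))\,\Delta_{j,n}+o(\varepsilon_n).$$
Hence $(\partial_jP_t)(F(t))=0$ for almost every $t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) By Lemma~\ref{indep}, the algebra generated by $AD(0,1)$ and the translates of $f$ is the polynomial algebra over $AD(0,1)$ in the variables $\tau_rf$, $r\in\T$. So it has a unique derivation $\delta$ into $S(0,1)$ which extends $\partial_{AD}$ and satisfies $\delta(\tau_rf)=\tau_ry$ for all $r$. Each $\tau_s\delta\tau_{-s}$ has the same properties, and therefore equals $\delta$.

(ii) Such a derivation $\delta$ would be continuous by Theorem~\ref{B}(b). This contradicts \eqref{eN}, because $|\delta(e_N/N)|=2\pi$ for all $N$.
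\end{proof}

Theorem~\ref{B} does not cover algebras of analytic functions when $G$ has only finitely many rational points. Neither castles nor large finite subgroups are available there, and we have not been able to settle the following case.

\begin{prob}
Let $\delta$ be a derivation from the disc algebra into $S(0,1)$ which commutes with one irrational rotation. Must $\delta$ be trivial?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AN} E. Albrecht, M. Neumann, \emph{Automatic continuity of generalized local linear operators}, Manuscripta Math. \textbf{32} (1980), 263--294.

\bibitem{AM} L. Ambrosio, J. Mal\'y, \emph{Very weak notions of differentiability}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007), 447--455.

\bibitem{BCS} A. F. Ber, V. I. Chilin, F. A. Sukochev, \emph{Non-trivial derivations on commutative regular algebras}, Extracta Math. \textbf{21} (2006), 107--147.

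\bibitem{BHKS} A. Ber, J. Huang, K. Kudaybergenov, F. Sukochev, \emph{Non-existence of translation-invariant derivations on algebras of measurable functions}, Quaest. Math. \textbf{46} (2023), 909--926; arXiv:2002.00590.

\bibitem{BKS} A. Ber, K. Kudaybergenov, F. Sukochev, \emph{Derivations of Murray--von Neumann algebras}, J. Reine Angew. Math. \textbf{791} (2022), 283--301.

\bibitem{Dye} H. A. Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{GKK} A. E. Gutman, A. G. Kusraev, S. S. Kutateladze, \emph{The Wickstead problem}, arXiv:0712.2378.

\bibitem{JS} N. P. Jewell, A. M. Sinclair, \emph{Epimorphisms and derivations on $L^1(0,1)$ are continuous}, Bull. London Math. Soc. \textbf{8} (1976), 135--139.

\bibitem{KPR} N. J. Kalton, N. T. Peck, J. W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

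\bibitem{Kus} A. G. Kusraev, \emph{Derivations and automorphisms in the algebra of measurable complex-valued functions}, Vladikavkaz. Mat. Zh. \textbf{7} (2005), no.~3, 45--49.

\bibitem{Rudin} W. Rudin, \emph{Homomorphisms and translations in $L^\infty(G)$}, Adv. Math. \textbf{16} (1975), 72--90.

\bibitem{Sakai} S. Sakai, \emph{The theory of unbounded derivations in $C^*$-algebras}, lecture notes, University of Copenhagen and University of Newcastle upon Tyne, 1977.

\bibitem{Sch} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics 1, Macmillan, Delhi, 1977.

\end{thebibliography}

\end{document}
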